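\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}\renewcommand{\P}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}\newcommand{\cA}{\mathcal A}\newcommand{\rT}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}\renewcommand{\Im}{\operatorname{Im}}

\title{The three cycles of a uniform quasi-tree on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edges not crossed by a uniform spanning tree of a fine square grid on a torus form a determinantal random subgraph which, with high probability, has three cycles. We compute the limiting joint law of their homology classes, for a torus of arbitrary modulus. This solves a problem from Schramm's 2006 ICM address, which was raised again by Kassel and L\'evy. The answer is an explicit Gaussian sum over a cone of the period lattice.

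The main step is a trace formula for the $\mathrm{SLE}_2$ loop measure. It shows that the modulus of the annulus obtained by cutting a torus along the random loop has a law which does not depend on the twist parameter of the torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spanning trees and quasi-trees on a torus}

In the plane, duality exchanges spanning trees with spanning trees. On a torus, the dual edges that do not cross a given spanning tree form a connected spanning subgraph with two independent cycles, called a \emph{quasi-tree}. A uniform quasi-tree is a determinantal process \cite{Lyo09}. Kassel and L\'evy \cite{KL} placed it in a family of determinantal subgraphs with a prescribed number of cycles, weighted by squared periods of $1$-forms.

A typical quasi-tree contains three cycles. Schramm asked for the distribution of the triple of their homotopy classes on a fine square grid \cite[Problem 6.2]{Sch07}. Kassel and L\'evy return to this question in \cite[Section 9.2]{KL}. In \cite[Section 15.4]{KL} they also ask for the law of the class of the cycle in their determinantal unicycle. We answer both questions for tori of every modulus.

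Analogous questions have been solved for percolation \cite{Pin94}, cycle-rooted spanning forests \cite{Ken11} and Temperleyan dimers \cite{DG15}. Those solutions concern disjoint curves, which on a torus are parallel and can be counted by a Fourier expansion in a holonomy. The three cycles of a quasi-tree intersect one another, and that method does not count them. We know of no earlier formula for their law.

\subsection{Main results}

Let $\Lambda\subset\C$ be a lattice of covolume $1$, and let $\tau$ be a modulus of the torus $\C/\Lambda$. With $\eta$ the Dedekind function, the number
\[\cZ=(\Im\tau)^{3/2}\,|\eta(\tau)|^{6}\]
depends only on $\Lambda$. Let $\delta\to0$ along a sequence, and let $\Lambda_\delta\subset\delta\Z^2$ be lattices of covolume $1$ with bases converging to a basis of $\Lambda$. Every $\Lambda$ admits such an approximation. We use these bases to identify the homology of the grid $\T_\delta=\delta\Z^2/\Lambda_\delta$ with $\Lambda$, and we write $\gamma_\delta\in\Lambda_\delta$ for the vector corresponding to $\gamma\in\Lambda$. The \emph{class} of a non-contractible cycle is a primitive vector of $\Lambda$, defined up to sign. Sums over classes count $\pm\gamma$ once.

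Let $K_\delta$ be the set of edges of $\T_\delta$ not crossed by a uniform spanning tree of the dual grid. For $w\in\Lambda$, set
\[\Phi(w)=\frac{\sqrt2}{\pi\cZ}\,\big(\pi|w|^2-1\big)\,e^{-\pi|w|^2/2}.\]
For integers $m,n\ge1$, let $\epsilon(m,n)=1$ if both are odd, $\epsilon(m,n)=-1$ if the larger is even and the smaller is odd, and $\epsilon(m,n)=0$ otherwise.

\begin{theorem}\label{thm:triple}
With probability tending to $1$, the graph $K_\delta$ has exactly three cycles. For every basis $(a,b)$ of $\Lambda$,
\[\lim_{\delta\to0}\P\big(\text{their classes are }\pm a,\ \pm b,\ \pm(a+b)\big)=\sum_{m,n\ge1}\epsilon(m,n)\,\Phi(ma+nb).\]
These limits form a probability distribution on the set of such triples.
\end{theorem}

On the square torus, each of the two triples $\{1,i,1\pm i\}$ has limiting probability $0.47499\ldots$ Each of the four images of $\{1,1+i,2+i\}$ under the symmetries of the square has limiting probability $0.01249\ldots$

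We deduce Theorem \ref{thm:triple} from its one-class marginals, which have a simpler form.

\begin{theorem}\label{thm:single}
For every primitive $\gamma\in\Lambda$,
\[\lim_{\delta\to0}\P\big(K_\delta\text{ has a cycle of class }\pm\gamma\big)=\sum_{j\ge1,\ j\text{ odd}}\Phi(j\gamma).\]
\end{theorem}

Now let $\theta\neq0$ be a constant complex $1$-form. The determinantal measure associated with $\operatorname{im}d\oplus\C\theta$ gives each connected spanning subgraph with a single cycle $c$ a weight proportional to $|\theta(c)|^2$ \cite[Theorem 8.1]{KL}. Set
\begin{equation}\label{eq:nu}
\nu(\gamma)=\frac1{\sqrt2\,\cZ}\sum_{j\ge1}(-1)^{j-1}j^2e^{-\pi j^2|\gamma|^2/2}.
\end{equation}

\begin{theorem}\label{thm:uni}
Under this measure, the class of the cycle converges in law. The limit gives $\pm\gamma$ the probability $|\theta(\gamma)|^2\,\nu(\gamma)/\|\theta\|^2$, where $\|\theta\|$ is the $L^2$ norm on $\C/\Lambda$.
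\end{theorem}

This last theorem adapts Kenyon's computation for the square torus \cite{Ken11}, and serves mainly as an input to the other two.

\subsection{Method of proof}

Cutting the torus along a cycle $c$ leaves an annulus, of modulus $M(c)$. The number of quasi-trees containing $c$ is the number of unicycles containing $c$, divided by $M(c)$. Unicycles of a given class are counted by \eqref{eq:nu}. What remains to be found is the mean of $1/M(c)$ over them, and we find it in two steps.

First, we show that this mean depends only on $|\gamma|$ in the limit. A cycle on the torus lifts to a loop in $\C^*$ surrounding its own image under a multiplication $z\mapsto qz$, so the quantities of interest are integrals of a kernel along a diagonal. By conformal invariance, the operator with this kernel acts on univalent functions by composition. It is therefore triangular on polynomials in their Taylor coefficients, and we can compute its trace.

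Second, the three cycles represent the three non-zero elements of $\Lambda/2\Lambda$, once each. The resulting identity holds for all lattices, and it determines the unknown function of $|\gamma|$.

\subsection{Toolbox}

We use one deep result as a black box: the conformally invariant scaling limit of the cycles of a cycle-rooted spanning forest, due to Kassel and Kenyon \cite{KK17} and to Berestycki, Laslier and Ray \cite{BLR24}. It is stated as Theorem \ref{thm:CRSF}. We also use the invariance principle, the Harnack and gradient estimates, and the Beurling estimate for simple random walk \cite{LL10}.

The loop measure of Section \ref{sec:cyl} is the $\mathrm{SLE}_2$ loop measure, predicted by Kontsevich and Suhov \cite{KS07} and constructed by Benoist and Dub\'edat \cite{BD16}. We derive the properties that we need directly. Our determinants are a form of the loop-soup determinants of \cite{LeJ11}. Polynomials in the Taylor coefficients of the Riemann map were used to study loop measures in \cite{CP14,BJ24}. The trace computation is modelled on the fixed point formula for transfer operators \cite{AB67,Rue76}. Laws of moduli of other random annuli were obtained from Liouville quantum gravity in \cite{ARS22}.

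\subsection{Organization of the paper}

Section \ref{sec:uni} counts unicycles, and Section \ref{sec:quasi} relates them to quasi-trees. Section \ref{sec:cyl} studies cycles on an infinite cylinder. Section \ref{sec:trace} proves the trace formula, and Section \ref{sec:proof} proves Theorems \ref{thm:triple} and \ref{thm:single}.

\section{Spanning unicycles}\label{sec:uni}

We write $\rT(G)$ for the number of spanning trees of a graph $G$, and $G/c$ for the graph in which $c$ is contracted to a vertex. A cycle $c$ of $\T_\delta$ lies in exactly $\rT(\T_\delta/c)$ connected spanning unicycles. Set
\[\nu_\delta(c)=\frac{\rT(\T_\delta/c)}{\rT(\T_\delta)},\qquad \nu_\delta(\gamma)=\sum_{c\text{ of class }\pm\gamma}\nu_\delta(c).\]

\subsection{A theta function}

For $\xi\in\C=\R^2$, let $\chi_\xi(w)=e^{2\pi i\langle\xi,w\rangle}$. Let $\sigma(w)=1$ for $w\in2\Lambda$ and $\sigma(w)=-1$ for the other $w\in\Lambda$. Define
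\[\Theta_\Lambda(\xi)=\sum_{w\in\Lambda}\sigma(w)\,e^{-\pi|w|^2/2}\,\chi_\xi(w).\]

\begin{lemma}\label{lem:theta}
Outside the dual lattice $\Lambda^*$, the function $\Theta_\Lambda$ is positive and $\Delta\log\Theta_\Lambda=-4\pi$. Moreover, $\Theta_\Lambda(\xi)\sim4\sqrt2\,\pi^2\cZ\,|\xi|^2$ as $\xi\to0$.
\end{lemma}

\begin{proof}
After a rotation, $\Lambda=(\Z+\tau\Z)/\sqrt y$ with $y=\Im\tau$. Consider the Jacobi function
\[\vartheta_1(z)=-i\sum_{n\in\Z}(-1)^ne^{i\pi\tau(n+1/2)^2+2\pi i(n+1/2)z}.\]
In the double series for $|\vartheta_1|^2$, fix the difference of the two indices and apply Poisson summation to the remaining index. This gives the classical identity
\[\Theta_\Lambda(\xi)=\sqrt{2y}\ \big|\vartheta_1(i\sqrt y\,\xi)\big|^2e^{-2\pi(\operatorname{Re}\xi)^2}.\]
The lemma follows because $\vartheta_1$ is entire, vanishes exactly on $\Z+\tau\Z$, and satisfies $\vartheta_1'(0)=2\pi\eta(\tau)^3$.
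\end{proof}

\subsection{Counting unicycles by class}

\begin{proposition}\label{prop:nu}
For every primitive $\gamma$, we have $\nu_\delta(\gamma)\to\nu(\gamma)$, and $\nu(\gamma)>0$.
\end{proposition}

\begin{proof}
Let $P_\delta(\xi)$ be the determinant of the Laplacian of $\T_\delta$ twisted by $\chi_\xi$, divided by $\rT(\T_\delta)$. With $\lambda(u)=4-2\cos u_1-2\cos u_2$, the eigenvalues of this Laplacian are $\lambda(2\pi\delta(\xi+\xi'))$, for $\xi'\in\Lambda_\delta^*/\delta^{-1}\Z^2$. The grid has $\delta^{-2}$ vertices, so the matrix-tree theorem gives $P_\delta(\xi)\sim4\pi^2|\xi|^2$ as $\xi\to0$.

On $\R^2/2\pi\Z^2$, the distribution $\Delta\log\lambda$ is a mass $4\pi$ at the origin plus a function $b$. This function is bounded, continuous away from $0$, and has integral $-4\pi$. Let $\cZ_\delta$ be the constant $\cZ$ for $\Lambda_\delta$. By Lemma \ref{lem:theta}, the function $\log\big(\sqrt2\,\cZ_\delta P_\delta/\Theta_{\Lambda_\delta}\big)$ is continuous on $\C/\Lambda_\delta^*$, vanishes at $0$, and has Laplacian
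\[4\pi+4\pi^2\delta^2\sum_{\xi'}b\big(2\pi\delta(\xi+\xi')\big).\]
The sum is a Riemann sum for $\int b$, so this Laplacian tends to $0$ uniformly. Hence $P_\delta-\Theta_{\Lambda_\delta}/(\sqrt2\,\cZ_\delta)\to0$ uniformly.

Forman's theorem \cite{For93} expresses the twisted determinant as a sum over cycle-rooted spanning forests, in which each cycle $c$ has weight $2-\chi_\xi(c)-\chi_\xi(c)^{-1}$. Disjoint non-contractible cycles have the same class. Therefore
\[P_\delta(\xi)=\sum_{\pm\gamma}F_{\delta,\gamma}\big(2-2\cos2\pi\langle\xi,\gamma_\delta\rangle\big),\]
where $F_{\delta,\gamma}$ is a polynomial with non-negative coefficients, $F_{\delta,\gamma}(0)=0$ and $F'_{\delta,\gamma}(0)=\nu_\delta(\gamma)$.

Average this identity over the characters with $\chi_\xi(\gamma_\delta)=e^{i\varphi}$. The classes other than $\pm\gamma$ contribute an amount independent of $\varphi$. Subtracting the value at $\varphi=0$, we obtain
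\[F_{\delta,\gamma}(2-2\cos\varphi)\longrightarrow\frac1{\sqrt2\,\cZ}\sum_{j\in\Z}(-1)^je^{-\pi j^2|\gamma|^2/2}(\cos j\varphi-1).\]
The polynomials $F_{\delta,\gamma}$ are bounded by $F_{\delta,\gamma}(4)$ on the disc of radius $4$, and they converge on $[0,4]$. So their derivatives at $0$ converge, and the limit is \eqref{eq:nu}.

By Jacobi's triple product, $\sum_j(-1)^je^{-\pi j^2|\gamma|^2/2}\cos j\varphi$ is a product of positive increasing affine functions of $2-2\cos\varphi$. Hence $\nu(\gamma)>0$.
\end{proof}

\section{Cycles of the quasi-tree}\label{sec:quasi}

The complement of $K_\delta$ in the torus is a disc, so the cycles of $K_\delta$ generate $\Lambda$. Two disjoint cycles cannot do so. After pendant trees are removed, we are thus left with one of two graphs, which we call the \emph{core}:
\begin{itemize}
\item a theta graph, whose three cycles have classes $\pm a,\pm b,\pm(a+b)$ for a basis $(a,b)$;
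\item a figure eight, whose two cycles have classes $\pm a,\pm b$ for a basis $(a,b)$.
\end{itemize}
In either case there is at most one cycle in each class. We write $p_\delta(\gamma)$ for the probability that there is a cycle of class $\pm\gamma$.

\subsection{Lifting to a cylinder}

Fix a primitive $\gamma$ and a positively oriented basis $(\gamma,\gamma')$. We embed the infinite cylinder $\cC_\delta=\delta\Z^2/\Z\gamma_\delta$ in $\C^*$ by $w\mapsto\exp(2\pi iw/\gamma_\delta)$, and measure distances with the flat metric $|dz|/|z|$. Translation by $\gamma'_\delta$ becomes multiplication by a number $q_\delta$, and
\begin{equation}\label{eq:q}
q_\delta\to q=e^{2\pi i\gamma'/\gamma},\qquad|q|=e^{-2\pi/|\gamma|^2}.
\end{equation}

Cycles of $\cC_\delta$ will always be cycles surrounding $0$. We write $c\succ c'$ if $c'$ lies strictly inside $c$. In that case, $N(c,c')$ denotes the determinant of the Dirichlet Laplacian on the vertices strictly between $c$ and $c'$, and $M_\delta(c,c')$ denotes the effective resistance between the two cycles.

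Cycles of class $\pm\gamma$ in $\T_\delta$ correspond to cycles $c$ of $\cC_\delta$ with $c\succ q_\delta c$, taken modulo $q_\delta$. Under this correspondence, $\rT(\T_\delta/c)=N(c,q_\delta c)$.

\begin{lemma}\label{lem:ear}
For such a cycle, $\P(c\subset K_\delta)=\nu_\delta(c)/M_\delta(c,q_\delta c)$, and $M_\delta(c,q_\delta c)\le|\gamma_\delta|^{-2}$.
\end{lemma}

\begin{proof}
The event $c\subset K_\delta$ says that the dual tree does not cross $c$. By planar duality, such dual trees correspond to spanning trees of the annulus between $c$ and $q_\delta c$, with its two boundaries contracted to two distinct vertices. There are $N(c,q_\delta c)/M_\delta(c,q_\delta c)$ of these. The dual grid has $\rT(\T_\delta)$ spanning trees, which proves the formula.

The conductance $1/M_\delta$ is the energy of a closed form on $\T_\delta$ with periods $0$ and $1$ along $\gamma$ and $\gamma'$. The constant form with these periods has the least energy, namely $|\gamma_\delta|^2$.
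\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
Lift each cycle of $K_\delta$, traversed once, to a path in the plane. The largest diameter of these paths is tight as $\delta\to0$.
\end{lemma}

\begin{proof}
Each edge of the core lifts to a part of the boundary of the lifted face of $K_\delta$, and a cycle consists of at most two such edges. So it suffices to bound the diameter of the lift of the dual tree.

Generate this tree by the Aldous--Broder algorithm \cite[Section 4.4]{LP16}: run a random walk $X$, and join each vertex to the vertex from which it is first entered. First-visit times decrease along every branch to the root.

There is an $R$ such that, with probability bounded below, the trace of $X$ during a time $\delta^{-2}$ cuts the torus into pieces whose lifts have diameter at most $R$. For $t$ large, the trace $X[0,t\delta^{-2}]$ therefore has this property with probability close to $1$, uniformly in small $\delta$.

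Fix $r$ small compared with the shortest vector of $\Lambda$. Divide $[0,t\delta^{-2}]$ into $n$ intervals, during each of which the walk stays in a ball of radius $r$. By the invariance principle, $n$ can be chosen tight.

A branch stays in one piece until it meets $X[0,t\delta^{-2}]$. After that it consists of at most $n$ consecutive portions, each contained in one of the balls. Its lift thus has diameter at most $R+2rn+O(\delta)$, and this bound holds for all branches at once.
\end{proof}

In particular, the classes of the cycles of $K_\delta$ are tight.

\begin{proof}[Proof of Theorem \ref{thm:uni}]
By \cite[Proposition 8.2]{KL}, the partition function is $\rT(\T_\delta)\|\theta\|^2$. So the class $\pm\gamma$ has probability $|\theta(\gamma_\delta)|^2\nu_\delta(\gamma)/\|\theta\|^2$, which converges by Proposition \ref{prop:nu}. This probability is at most $|\gamma_\delta|^2\nu_\delta(\gamma)\le p_\delta(\gamma)$ by Lemma \ref{lem:ear}. Hence no mass escapes in the limit.
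\end{proof}

\section{Cycles on the infinite cylinder}\label{sec:cyl}

In this section we express the weight of a cycle of the torus in terms of a measure on the cycles of the cylinder, and take the scaling limit of that measure.

\subsection{A determinant attached to two cycles}

Let $c\succ c'$. Start a random walk on $c$, run it until it hits $c'$, and then until it returns to $c$. The cylinder is recurrent, so this defines a stochastic matrix $Q$ indexed by the vertices of $c$. Let $D_\delta(c,c')$ be the product of the non-zero eigenvalues of $1-Q$, and set $k_\delta=M_\delta D_\delta$. We set $D_\delta=k_\delta=0$ on pairs for which $c\succ c'$ fails. Finally, let
\[\mu_\delta(c)=\lim_{G\uparrow\cC_\delta}\frac{\rT(G/c)}{\rT(G)},\]
where $G$ runs over finite connected pieces of the cylinder. The ratio is the probability that the uniform spanning tree of $G$ contains all but a given edge of $c$, so it decreases with $G$.

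\begin{lemma}\label{lem:three}
The eigenvalues of $Q$ lie in $[0,1]$. For $c\succ c'\succ c''$,
\begin{equation}\label{eq:three}
\frac{N(c,c')\,N(c',c'')}{N(c,c'')}=\frac{k_\delta(c,c')\,k_\delta(c',c'')}{k_\delta(c,c'')}\ \mu_\delta(c').
\end{equation}
Moreover, there is a constant $C_\delta>0$ such that, whenever $c\succ q_\delta c$,
\begin{equation}\label{eq:torus}
\nu_\delta(c)=C_\delta\,k_\delta(c,q_\delta c)\,\mu_\delta(c),\qquad\P(c\subset K_\delta)=C_\delta\,D_\delta(c,q_\delta c)\,\mu_\delta(c).
\end{equation}
\end{lemma}

\begin{proof}
We first work in a finite piece $G$. Let $S$ be the Schur complement of the Laplacian onto the vertices of $c$, and let $S_0$ be the same Schur complement with $c'$ grounded. Then $0\le S\le S_0$, the matrix $S_0$ is positive definite, and $\langle1,S_01\rangle=1/M_\delta$.

Given $f$ on $c$, let $h$ be its harmonic extension to $G$, and let $h'$ be the function harmonic off $c'$ that equals $h$ on $c'$. Then $h'=Qf$ on $c$. The difference $h-h'$ vanishes on $c'$ and has the same Laplacian as $h$ on $c$. Hence
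\begin{equation}\label{eq:S}
S=S_0(1-Q),
\end{equation}
and the eigenvalues of $Q$ lie in $[0,1]$.

The symmetric matrix $S_0^{-1/2}SS_0^{-1/2}$ is similar to $1-Q$, and its kernel is spanned by $S_0^{1/2}1$. Taking adjugates, we see that every principal cofactor of $S$ equals $M_\delta D_\delta\det S_0$. By the matrix-tree theorem, this cofactor is $\rT(G)/\rT(G/c)$, whereas $\det S_0=\rT(G/c')/\rT(G/(c\cup c'))$. Thus
\[k_\delta(c,c')=\frac{\rT(G/(c\cup c'))\ \rT(G)}{\rT(G/c)\ \rT(G/c')}.\]

Let $I(c)$ and $O(c)$ be the Dirichlet determinants of the parts of $G$ inside and outside $c$. Then $\rT(G/c)=I(c)O(c)$ and $\rT(G/(c\cup c'))=O(c)N(c,c')I(c')$. It follows that $N(c,c')=k_\delta(c,c')I(c)O(c')/\rT(G)$, which gives \eqref{eq:three} in $G$. As $G\uparrow\cC_\delta$, the matrices $Q$, $S$ and $S_0$ converge by recurrence, and \eqref{eq:three} and \eqref{eq:S} persist.

Set $a=N/k_\delta$, so that \eqref{eq:three} reads $a(c,c')a(c',c'')=\mu_\delta(c')a(c,c'')$. Let $c_1,c_2$ satisfy $c_i\succ q_\delta c_i$. After multiplying $c_2$ by a power of $q_\delta$, we may assume that $q_\delta c_1\succ c_2$. Then
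\[a(c_1,q_\delta c_2)=\frac{a(c_1,q_\delta c_1)\,a(q_\delta c_1,q_\delta c_2)}{\mu_\delta(q_\delta c_1)}=\frac{a(c_1,c_2)\,a(c_2,q_\delta c_2)}{\mu_\delta(c_2)}.\]
Both $a$ and $\mu_\delta$ are invariant under $q_\delta$, so $a(c,q_\delta c)/\mu_\delta(c)$ does not depend on $c$. This is the first formula of \eqref{eq:torus}. The second follows from Lemma \ref{lem:ear}.
\end{proof}

\subsection{The limit of the determinant}

Let $\cL$ be the space of Jordan curves surrounding $0$, with the Hausdorff distance. For $\ell\succ\ell'$, let $M(\ell,\ell')$ be the modulus of the annulus between them. It is normalized to equal $\frac1{2\pi}\log(r/r')$ for circles of radii $r>r'$.

\begin{lemma}\label{lem:D}
There is a continuous function $D:\cL^2\to[0,1]$, invariant under multiplication by $\C^*$ and positive exactly when $\ell\succ\ell'$, with the following properties. Set $k=MD$, extended by $0$.
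\begin{enumerate}
\item If $c_\delta\to\ell$ and $c'_\delta\to\ell'$, then $D_\delta(c_\delta,c_\delta')\to D(\ell,\ell')$ and $k_\delta(c_\delta,c_\delta')\to k(\ell,\ell')$.
\item On pairs $c\succ c'$ in a fixed compact annulus, at distance bounded below, $k_\delta$ is bounded above and below by positive constants.
\item If $c$ and $c'$ are at a small distance $\rho$, then $D_\delta(c,c')\le C/\log^2\rho$.
\item As $\ell'$ shrinks to $0$, $D(\ell,\ell')\to1$, uniformly for $\ell$ in a fixed compact annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\ell\succ\ell'$. By the invariance principle and the Beurling estimate, hitting distributions of $c_\delta$ and $c_\delta'$ converge to those of $\ell$ and $\ell'$ for Brownian motion. The discrete harmonic function with boundary values $1$ and $0$ converges locally uniformly, together with its gradient. So does its flux through a fixed curve between $\ell$ and $\ell'$. Thus $M_\delta\to M$.

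For the determinant, we start from
\[-\log D_\delta=\sum_{n\ge1}\frac{\tr Q^n-1}{n}.\]
For fixed $y$, the function $x\mapsto Q^n(x,y)$ extends to a bounded non-negative harmonic function outside $c'_\delta$. By the Harnack and gradient estimates, there is an $\alpha>0$ such that, for $x,x'$ near $\ell$ and uniformly in $n$, $y$ and $\delta$,
\[Q^n(x,y)\ge\alpha\,Q^n(x',y),\qquad Q^n(x,y)=\big(1+O(|x-x'|)\big)\,Q^n(x',y).\]
The first bound gives $\tr Q\le1/\alpha$, and shows that the eigenvalues other than $1$ are at most $1-\alpha$. Hence
\[0\le\tr Q^n-1\le\alpha^{-1}(1-\alpha)^{n-1},\]
which proves (2).

Let $(\phi_i)$ be a continuous partition of unity of mesh $r$ near $\ell$, and let $x_i$ be a vertex near the support of $\phi_i$. The second bound gives
\[\tr Q^n=(1+O(r))\sum_i(Q^n\phi_i)(x_i).\]
Each term converges to its Brownian analogue. Letting $\delta\to0$ and then $r\to0$, we see that $\tr Q^n$ converges. So $D_\delta$ converges to a positive limit, which depends only on $(\ell,\ell')$ and is invariant under $\C^*$.

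A bounded non-negative harmonic function on a half-cylinder is nearly constant, in ratio, far from the boundary. So $\alpha$ can be taken close to $1$ when $\ell'$ shrinks to $0$. Since $D_\delta\ge2-\tr Q$, this proves (4).

For (3), we bound $D_\delta$ by the spectral gap of $Q$. By \eqref{eq:S}, for every non-constant $f$ on $c$,
\[D_\delta(c,c')\le\frac{\langle f,Sf\rangle}{\min_{t\in\R}\langle f-t,S_0(f-t)\rangle}.\]
Let $x$ be a point of $c$ closest to $c'$. Take for $f$ the restriction of a logarithmic cutoff which equals $0$ within distance $\rho^{2/3}$ of $x$ and $1$ beyond distance $\rho^{1/3}$. The numerator is $O(1/|\log\rho|)$.

Both cycles meet every lattice square centred at $x$ whose radius is between $2\rho$ and $1$. Consider a function equal to $f-t$ on $c$ and to $0$ on $c'$. It oscillates by at least $1/2$ either on all these squares of radius below $\rho^{2/3}/2$, or on all those of radius above $\rho^{1/3}$. Its energy is therefore at least a constant times $|\log\rho|$. This proves (3), and the same estimate shows that $M_\delta\to0$ as $\rho\to0$.

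It follows that (1) also holds when $\ell$ meets $\ell'$, with limit $0$. It is trivial when $\ell'\succ\ell$. Every element of $\cL$ is a limit of lattice cycles, so (1) implies that $D$ and $k$ are continuous.
\end{proof}

\subsection{The loop measure}

In a graph with wired boundary, a cycle-rooted spanning forest is a spanning subgraph in which every component either is a tree attached to the boundary or contains exactly one cycle.

\begin{theorem}[Kassel--Kenyon \cite{KK17}, Berestycki--Laslier--Ray \cite{BLR24}]\label{thm:CRSF}
Let $A$ be a non-contractible annulus with smooth boundary in a flat cylinder, approximated by square grids of vanishing mesh with wired boundary. Choose uniformly a cycle-rooted spanning forest with no contractible cycle. Its cycles converge in law, as a finite family of compact sets, to a family of disjoint Jordan curves in $A$. The limit does not depend on the approximation, and it is invariant under conformal maps between such annuli.
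\end{theorem}

In \cite{BLR24} the cycles are oriented, which only multiplies the weight of each cycle by $2$. On a straight cylinder of modulus $M$, separation of variables as in \cite{Ken11} shows that the limiting generating function of the number of cycles is proportional to
\[\prod_{n\ge1}\Big(1+\frac{X}{4\sinh^2(\pi n/2M)}\Big).\]
So the probabilities of having no cycle and of having exactly one cycle both have positive limits.

\begin{proposition}\label{prop:mu}
There is a measure $\mu$ on $\cL$, independent of the cylinders $\cC_\delta$, with the following properties.
\begin{enumerate}
\item $\sum_cF(c)\mu_\delta(c)\to\int F\,d\mu$ for every bounded continuous $F$ supported by the loops contained in some compact annulus.
\item $\mu$ is invariant under multiplication by $\C^*$. The mass of the loops contained in $\{r'<|z|<r\}$ is positive, and at most $\frac1{2\pi}\log(r/r')$.
\item Let $f$ map $\D$ conformally onto a Jordan domain, with $f(0)=0$. Then $f$ sends the measure $k(\partial\D,\ell)\,\mu(d\ell)$ to the measure $k(f(\partial\D),\ell)\,\mu(d\ell)$.
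\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ lie between smooth curves $\beta\succ\beta'$, approximated by cycles $b\succ b'$. The probability that $c$ is the only cycle of the forest, divided by the probability that there is no cycle, is $N(b,c)N(c,b')/N(b,b')$. By Theorem \ref{thm:CRSF}, these weights converge weakly to a finite, non-zero, conformally invariant measure $\mu_A$.

Taking $A$ large, we deduce (1) from \eqref{eq:three} and Lemma \ref{lem:D}. For every $A$, the same identity gives
\begin{equation}\label{eq:muA}
\mu_A(d\ell)=\frac{k(\beta,\ell)\,k(\ell,\beta')}{k(\beta,\beta')}\,\mu(d\ell).
\end{equation}
This shows that $\mu$ does not depend on the cylinders, is invariant under $\C^*$, and charges every annulus.

Let $G$ be the piece of $\cC_\delta$ in $\{r'<|z|<r\}$. Apply \cite[Proposition 8.2]{KL} to the form $d\arg z/2\pi$ on $G$. It shows that $\sum_c\rT(G/c)/\rT(G)$ is at most the energy of this form, which is $\frac1{2\pi}\log(r/r')+o(1)$. Since $\mu_\delta(c)\le\rT(G/c)/\rT(G)$, this proves (2).

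For (3), apply conformal invariance and \eqref{eq:muA} to $A=\{\varepsilon<|z|<r\}$ and to $f(A)$, where $r<1$. Let $\varepsilon\to0$. In both annuli, $k(\ell,\beta')/k(\beta,\beta')$ tends to $1$, uniformly for $\ell$ in a compact annulus. Indeed, both values of $D$ tend to $1$ by Lemma \ref{lem:D}(4), and both moduli are $\frac1{2\pi}\log(1/\varepsilon)+O(1)$. Then let $r\to1$, using the continuity of $k$.
\end{proof}

\section{A trace formula}\label{sec:trace}

In this section we show that, up to a factor depending only on $q$, a loop surrounding its own image under $z\mapsto qz$ has the same modulus distribution as a loop of conformal radius $|q|$ in the unit disc.

Let $\cS$ be the compact space of univalent functions $f(z)=z+a_2z^2+a_3z^3+\cdots$ on $\D$. When a conformal map $f$ has a Jordan image, we write $[f]$ for its boundary curve.

To a loop $\ell$, associate a Riemann map from $\D$ onto its interior, fixing $0$ and precomposed with a uniform rotation. Write this map as $sf$, with $s\in\C^*$ and $f\in\cS$. By invariance under $\C^*$, the measure $\mu$ lifts to a product
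\[d^\times s\ \,m(df),\qquad d^\times s=\frac{d\log|s|\ d\arg s}{4\pi^2}.\]
The measure $m$ has total mass at most $1$, as we see by letting $r/r'\to\infty$ in Proposition \ref{prop:mu}(2).

Gr\"otzsch's inequality gives, for $f,h\in\cS$ with $[f]\succ s[h]$,
\begin{equation}\label{eq:gro}
M([f],s[h])\le\frac1{2\pi}\log\frac1{|s|}.
\end{equation}

\begin{theorem}\label{thm:trace}
There is a function $J$ on $\{0<|q|<1\}$ with the following property. For every continuous function $v$ on $[0,\infty)$, the kernel $\kappa=v(M)D$, extended by $0$, satisfies
\begin{equation}\label{eq:trace}
\int\kappa([f],q[f])\,m(df)=J(q)\int\kappa(\partial\D,q[f])\,m(df).
\end{equation}
The integral on the right is a continuous function of $|q|$ alone.
\end{theorem}

\begin{proof}
The last assertion holds because $\kappa$ is continuous and $\kappa(\partial\D,\cdot)$ is invariant under rotations. By \eqref{eq:gro}, both integrands in \eqref{eq:trace} are bounded, locally uniformly in $q$.

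\emph{Step 1: composition operators.} Let $\Pi$ be the lift of $k(\partial\D,\ell)\mu(d\ell)$. It is a measure on univalent maps $\psi:\D\to\D$ fixing $0$. We write $s=\psi'(0)$ and $M(\psi)=M(\partial\D,[\psi])$.

Call a function $w(\psi)$ \emph{admissible} if $w(\psi)M(\psi)$ is bounded and $w$ vanishes when $|s|$ is small. Such a function is $\Pi$-integrable. Define
\[(\mathsf K_wF)(f)=\int w(\psi)\,F\Big(\frac{f\circ\psi}{s}\Big)\,\Pi(d\psi).\]
By Proposition \ref{prop:mu}(3), the image of $\Pi$ under $\psi\mapsto f\circ\psi=sh$ is $k([f],s[h])\,d^\times s\,m(dh)$. So $\mathsf K_w$ has the following kernel with respect to $m$:
\[\mathsf K_w(f,h)=\int k([f],s[h])\ w\big(f^{-1}\circ(sh)\big)\,d^\times s.\]
This kernel is bounded, because $k\le M$ and $M$ is conformally invariant. Thus $\mathsf K_w$ is a Hilbert--Schmidt operator on $L^2(m)$.

\emph{Step 2: triangularity.} Give $a_n$ the weight $(n-1,0)$ and $\bar a_n$ the weight $(0,n-1)$. The coefficient of $z^n$ in $f\circ\psi/s$ is $s^{n-1}a_n$ plus a linear combination of $1,a_2,\dots,a_{n-1}$. The coefficients of this combination are bounded functions of $\psi$ on the support of $w$. Hence $\mathsf K_w$ maps a monomial of weight $(i,j)$ to $\hat w(i,j)$ times itself, plus monomials of smaller total weight, where
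\[\hat w(i,j)=\int w(\psi)\,s^i\bar s^j\,\Pi(d\psi).\]

By the Stone--Weierstrass theorem, the monomials span a dense subspace of $L^2(m)$. Order them by total weight, discard any that is a linear combination of earlier ones in $L^2(m)$, and orthonormalize. In the resulting basis every $\mathsf K_w$ is triangular. Let $d_{ij}$ be the number of retained monomials of weight $(i,j)$. It is at most the product of the numbers of partitions of $i$ and of $j$, so
\[J(s)=\sum_{i,j\ge0}d_{ij}\,s^i\bar s^j\]
converges absolutely for $|s|<1$.

A product of two Hilbert--Schmidt operators is of trace class. Its trace can be computed either from the kernels or in our basis. For admissible $w_1$ and $w_2$, we obtain
\begin{equation}\label{eq:two}
\iint\mathsf K_{w_1}(f,h)\,\mathsf K_{w_2}(h,f)\,m(df)\,m(dh)=\sum_{i,j}d_{ij}\,\hat w_1(i,j)\,\hat w_2(i,j).
\end{equation}

\emph{Step 3: an approximate identity.} Let $g$ be continuous with compact support in $\{0<|s|<1\}$, and take $w_2=g(s)\,v(M)/M$. Then
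\[\mathsf K_{w_2}(h,f)=\int g(s)\,\kappa([h],s[f])\,d^\times s,\]
which is a bounded continuous function of the curve $[h]$.

Let $E_\varepsilon$ be the set of $\psi$ with $[\psi]\subset\{1-\varepsilon<|z|<1\}$ and $|\arg s|<\varepsilon$. It has positive finite mass by Proposition \ref{prop:mu}(2). Take $w_1=\mathbf 1_{E_\varepsilon}/\Pi(E_\varepsilon)$. The left-hand side of \eqref{eq:two} is then
\[\int m(df)\int\Pi(d\psi)\,w_1(\psi)\,\mathsf K_{w_2}(f\circ\psi/s,\,f).\]
As $\varepsilon\to0$, we have $s\to1$ and $[f\circ\psi]\to[f]$, uniformly on $E_\varepsilon$. The second convergence holds because $f$ extends continuously to the closed disc and $[\psi]$ meets every radius. So the left-hand side tends to $\int\mathsf K_{w_2}(f,f)\,m(df)$.

On the right-hand side, $|\hat w_1|\le1$ and $\hat w_1(i,j)\to1$, while $\hat w_2(i,j)$ decays exponentially in $i+j$. So the right-hand side tends to $\int w_2(\psi)J(s)\,\Pi(d\psi)$. We have proved that
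\[\int g(s)\int\kappa([f],s[f])\,m(df)\,d^\times s=\int g(s)\,J(s)\int\kappa(\partial\D,s[f])\,m(df)\,d^\times s.\]
Since $g$ is arbitrary and both inner integrals are continuous in $s$, \eqref{eq:trace} holds for every $q$.
\end{proof}

\section{The law of the three classes}\label{sec:proof}

\subsection{Reduction to a function of one variable}

\begin{proposition}\label{prop:form}
There is a continuous function $\Psi:(0,\infty)\to[0,\infty)$ such that, for every lattice $\Lambda$, every approximation and every primitive $\gamma$,
\[p_\delta(\gamma)\longrightarrow\Psi(|\gamma|^2)/\cZ.\]
\end{proposition}

\begin{proof}
For $\kappa\in\{D,k\}$, let $I_\kappa(q)$ be the left-hand side of \eqref{eq:trace}. It is positive, because loops in a thin round annulus satisfy $\ell\succ q\ell$ and have positive mass.

Choose a continuous compactly supported function $\omega\ge0$ with $\sum_{n\in\Z}\omega(t+n)=1$. Let $H(c)$ be the maximum of $\log|z|$ on $c$. By \eqref{eq:torus},
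\[p_\delta(\gamma)=C_\delta\sum_c\omega\Big(\frac{H(c)}{\log|q_\delta|}\Big)\,D_\delta(c,q_\delta c)\,\mu_\delta(c),\]
and the same formula with $k_\delta$ in place of $D_\delta$ gives $\nu_\delta(\gamma)$.

Insert in these sums a continuous cutoff on the width $\log(\max_c|z|/\min_c|z|)$. The truncated sums converge, by Lemma \ref{lem:D}(1) and Proposition \ref{prop:mu}(1). Since $p_\delta(\gamma)\le1$ and $I_D(q)>0$, the constants $C_\delta$ are bounded.

By Lemma \ref{lem:tight}, cycles of large width contribute little to $p_\delta(\gamma)$, uniformly in small $\delta$. By the bound on $M_\delta$ in Lemma \ref{lem:ear}, the same is true for $\nu_\delta(\gamma)$. So, along any subsequence on which $C_\delta$ tends to a limit $C$,
\[p_\delta(\gamma)\to C\,|\gamma|^{-2}I_D(q),\qquad\nu_\delta(\gamma)\to C\,|\gamma|^{-2}I_k(q).\]
With Proposition \ref{prop:nu}, this gives $p_\delta(\gamma)\to\nu(\gamma)\,I_D(q)/I_k(q)$ along the whole sequence.

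By Theorem \ref{thm:trace}, the factor $J(q)$ cancels in the ratio $I_D(q)/I_k(q)$. This ratio is therefore a continuous function of $|q|$, hence of $|\gamma|$ by \eqref{eq:q}. By \eqref{eq:nu}, so is $\cZ\nu(\gamma)$.
\end{proof}

\subsection{A sum rule}

\begin{lemma}\label{lem:eight}
The probability that the core of $K_\delta$ is a figure eight tends to $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tight}, it suffices to treat figure eights containing a cycle $c$ of a given class $\pm\gamma$. Use that lemma again, together with \eqref{eq:torus}, Lemma \ref{lem:D}(3) and the boundedness of $C_\delta$. Outside an event of arbitrarily small probability, $c$ has bounded width and lies at distance at least some $\varepsilon>0$ from $q_\delta c$.

Given $c$, the rest of the core is the path joining the two boundary vertices in the uniform spanning tree of Lemma \ref{lem:ear}. By Wilson's algorithm, its endpoints $x\in c$ and $y\in q_\delta c$ are those of a random walk excursion from $c$ to $q_\delta c$. The core is a figure eight exactly when $y=q_\delta x$.

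Let $h$ be the probability of hitting $q_\delta c$ before $c$, and stop the excursion when $h$ first exceeds $1/2$. By the Beurling and gradient estimates, $h$ is close to $1$ near $q_\delta c$, and its increments are uniformly small. So the stopping point is at distance bounded below from $q_\delta c$. From there, the Beurling estimate shows that the walk first hits $q_\delta c$ at a prescribed vertex with probability $O(\delta^{1/2})$. Conditioning it to avoid $c$ at most doubles this probability.
\end{proof}

The vectors $a$, $b$ and $a+b$ represent the three non-zero elements of $\Lambda/2\Lambda$. By Proposition \ref{prop:form} and Lemmas \ref{lem:tight} and \ref{lem:eight}, we obtain, for every $\Lambda$ and every non-zero $e\in\Lambda/2\Lambda$,
\begin{equation}\label{eq:rule}
\sum_{\pm\gamma\in e,\ \gamma\text{ primitive}}\Psi(|\gamma|^2)=\cZ.
\end{equation}

\begin{lemma}\label{lem:cand}
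The function
\[\Psi_0(L)=\frac{\sqrt2}{\pi}\sum_{j\ge1,\ j\text{ odd}}(\pi j^2L-1)\,e^{-\pi j^2L/2}\]
also satisfies \eqref{eq:rule}.
\end{lemma}

\begin{proof}
For $e\in\Lambda/2\Lambda$, set $s_e=\sum_{w\in e}(\pi|w|^2-1)e^{-\pi|w|^2/2}$. For $\xi\in\frac12\Lambda^*$, termwise differentiation gives
\[(\Delta+4\pi)\Theta_\Lambda(\xi)=-4\pi\sum_e\sigma(e)\,s_e\,\chi_\xi(e).\]
Since $\Theta_\Lambda$ is even and periodic, its gradient vanishes at these points. By Lemma \ref{lem:theta}, the left-hand side is therefore $0$ at the three non-zero points of $\frac12\Lambda^*/\Lambda^*$, and $16\sqrt2\,\pi^2\cZ$ at the origin.

Fourier inversion on $\Lambda/2\Lambda$ yields $s_e=\sqrt2\,\pi\cZ$ for $e\ne0$. The elements of such an $e$ are the odd multiples of its primitive elements. So the sum in \eqref{eq:rule}, for $\Psi_0$, equals $\frac{\sqrt2}{\pi}\cdot\frac{s_e}2=\cZ$.
\end{proof}

\subsection{Proofs of the main theorems}

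\begin{proof}[Proof of Theorem \ref{thm:single}]
We must show that $\Psi=\Psi_0$. For a function $u$ on $(0,\infty)$, write
\[\cA u(y)=\int_\R u(y+t^2)\,dt.\]
Take $\Lambda=(\Z+\tau\Z)/\sqrt y$ with $\tau=x+iy$. Add the two instances of \eqref{eq:rule} which contain the vectors $(m+n\tau)/\sqrt y$ with $n$ odd, and integrate over $x\in[0,1]$. With $\phi$ the Euler function, we find
\begin{equation}\label{eq:abel}
\sqrt y\sum_{n\ge1,\ n\text{ odd}}\frac{\phi(n)}n\,\cA\Psi(n^2y)=2\int_0^1\cZ(x+iy)\,dx.
\end{equation}
The right-hand side is continuous in $y$ and decays exponentially as $y\to\infty$. Since $\Psi\ge0$, the term $n=1$ shows that $\cA\Psi$ is locally bounded and decays exponentially. The same is clearly true of $\cA|\Psi_0|$, and $\Psi_0$ satisfies \eqref{eq:abel} by Lemma \ref{lem:cand}.

Let $u=\Psi-\Psi_0$. Fix $y_0>0$ and let $B=\sup_{y\ge y_0}y\,|\cA u(y)|$, which is finite. Subtracting the two versions of \eqref{eq:abel} gives
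\[B\le B\sum_{n\ge3,\ n\text{ odd}}n^{-2}\le B/2.\]
Hence $\cA u=0$ on $(0,\infty)$. In polar coordinates, $\cA\cA u(y)=\pi\int_y^\infty u$, and all the integrals converge absolutely. As $u$ is continuous, it follows that $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
The first assertion is Lemma \ref{lem:eight}, and the triple of classes is tight by Lemma \ref{lem:tight}.

Fix the basis $(a,b)$, and define a bounded function $\zeta$ on classes as follows. Set $\zeta(\pm(ma+nb))=\epsilon(m,n)$ if $m,n\ge1$, and set $\zeta=0$ on classes with $mn\le0$. We claim that the sum of $\zeta$ over a triple is $1$ for the triple $\{a,b,a+b\}$, and $0$ for every other triple.

The first case is clear. The triples are the triangles of the Farey tessellation. So any other triple lies, up to signs, in one of the three closed sectors
\[m\ge n\ge0,\qquad n\ge m\ge0,\qquad mn\le0.\]
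On each sector, the value of $\zeta$ at a primitive vector depends only on the parities of $m$ and $n$. On the classes (odd, odd), (even, odd) and (odd, even), it takes the values $(1,-1,0)$ in the first sector, $(1,0,-1)$ in the second and $(0,0,0)$ in the third. Each triple contains one vector of each parity class, which proves the claim.

The probability of the triple $\{a,b,a+b\}$ is therefore $\sum_{\pm\gamma}\zeta(\gamma)p_\delta(\gamma)+o(1)$. By tightness and Theorem \ref{thm:single}, it converges to
\[\sum_{\pm\gamma}\zeta(\gamma)\sum_{j\ge1,\ j\text{ odd}}\Phi(j\gamma).\]
Finally, $\epsilon(jm,jn)$ equals $\epsilon(m,n)$ for odd $j$ and vanishes for even $j$. So this sum is $\sum_{m,n\ge1}\epsilon(m,n)\Phi(ma+nb)$.
\end{proof}

\section{Concluding remarks}

\subsection{The modulus of the cut torus}

Theorem \ref{thm:trace} allows an arbitrary function $v$. The proof of Proposition \ref{prop:form} therefore shows that, for a uniform unicycle of class $\pm\gamma$, the modulus of the complementary annulus has a limiting law which depends only on $|\gamma|$. Theorem \ref{thm:single} gives the mean of its inverse. We have not determined the law itself.

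\subsection{Higher genus}

The question of \cite[Section 9.2]{KL} is posed in every genus, and we have answered it only in genus one. Our argument uses the fact that the complement of a cycle is an annulus, which has a single modulus. The case of genus at least two remains open.

\end{document}
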